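# Exact Enumeration of Configurations and of Graphs with Prescribed Short Cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gessel proved that labelled regular graphs of any fixed degree are counted by a P-recursive sequence. We determine how far this survives when conditions are put on short cycles. The series counting bipartite graphs with degrees at most $a$ and $b$ according to their balls of radius $c$ is D-finite if and only if $1/a+1/b+1/c>1$. It follows that labelled cubic graphs of girth at least 5 or 6, triangle-free 4- and 5-regular graphs, and configurations $n_3$ have P-recursive counting sequences. We also show that the number of configurations $n_3$ up to isomorphism can be computed in time polynomial in $n$.

## Introduction

A sequence is P-recursive if it obeys a linear recurrence with polynomial coefficients, or equivalently if its generating series is D-finite. Such a recurrence produces the $n$th term in time polynomial in $n$, which is a usual standard for regarding a counting problem as solved (see Wilf [23]).

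For labelled regular graphs, recurrences were found in degree 3 by Read [17] and in degree 4 by Read and Wormald [18]. Gessel [9] proved that they exist in every degree, by showing that a scalar product of symmetric functions preserves D-finiteness. Chyzak, Mishna and Salvy [6] gave algorithms for this operation, and Chyzak and Mishna [5] computed the equations in degrees 5 to 7. Quasipolynomial methods have recently appeared for unlabelled graphs with degree constraints [25].

Much less is known once a triangle is forbidden. Wormald [24] counted labelled triangle-free cubic graphs, and Palmer, Read and Robinson [16] counted claw-free cubic graphs. To our knowledge, neither result has been extended to a higher degree or girth. The oldest problem of this kind, going back to the 1880s, concerns *configurations* $n_3$. These are systems of $n$ points and $n$ lines, with three points on each line, three lines through each point, and at most one line through two points. Their numbers have been found by exhaustive generation [2] and are tabulated up to $n=19$ [15]. We know of no earlier polynomial-time method, labelled or unlabelled.

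The difficulty is that short cycles overlap. Inclusion–exclusion leads to graphs in which some short cycles are marked, and the marked cycles form clusters of unbounded size. For example, the square of a long cycle is a 4-regular graph consisting of one closed band of triangles. This band can still be cut into pieces of finitely many shapes. In degree 6 a cluster may be a large part of the triangular lattice, and no such cutting exists.

We show that the dividing line is the one between spherical and Euclidean tilings. On the spherical side, every marked graph has a canonical decomposition into bounded pieces, and any consistent gluing of pieces is again canonical. The enumeration then becomes a single scalar product.

Decomposing a graph by folding a tree-decomposition of a cover is an idea of Diestel, Jacobs, Knappe and Kurkofka [8]. Recovering such a decomposition from local data is the subject of [11]. Our nested cuts follow Dicks and Dunwoody [7], with a tie-breaking rule in the spirit of Krön [13]. What enumeration needs in addition is a set of bounds that do not depend on the graph.

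Section 1 fixes notation, Section 2 states the theorems, and Section 3 gives examples. The structure theory occupies Section 4 and is turned into counting in Section 5. Section 6 proves that the dividing line is exact, and Section 7 lists what remains open.

## 1. D-finite Series and Local Classes

### 1.1 D-finite series

A power series in $x_1,\dots,x_n$ is *D-finite* if its partial derivatives of all orders span a finite-dimensional space over $\mathbb Q(x_1,\dots,x_n)$. Exponentials of polynomials without constant term are D-finite. The property is preserved when variables are replaced by $0$ or by non-constant monomials [14].

It is also preserved by setting $z=1$ in a series $F(z,x)\in\mathbb Q[z][[x]]$. Indeed, $F(1+z,x)$ satisfies the shifted equations, and there we may set $z=0$.

### 1.2 The scalar product

Given variables $p_\varepsilon$ and positive rationals $z_\varepsilon$, put
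$$\langle p^\alpha,p^\beta\rangle=\delta_{\alpha,\beta}\prod_\varepsilon \alpha_\varepsilon!\,z_\varepsilon^{\alpha_\varepsilon}.\tag{1}$$
Up to rescaling the variables in one argument, this is the usual scalar product of symmetric functions in the power-sum basis.

**Theorem 1** (Gessel [9]). *Let $F$ and $G$ be D-finite in finitely many variables $p_\varepsilon$ and $x_i$. If $\langle F,G\rangle$ is a well-defined power series in the $x_i$, then it is D-finite.*

### 1.3 Local classes

Fix positive integers $a,b,c$. An *$(a,b)$-graph* is a bipartite graph whose two sides consist of *points*, of degree at most $a$, and *lines*, of degree at most $b$. Isomorphisms map points to points.

In a simple $(a,b)$-graph, let $B(v)$ be the subgraph induced on the vertices within distance $c$ of $v$, rooted at $v$. There are finitely many isomorphism types $B$ of such balls. A *local class* consists of the finite simple $(a,b)$-graphs all of whose balls belong to a given list.

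Introduce one variable $u_B$ for each type, and set
$$Z_{a,b,c}(u)=\sum_G\frac1{|\mathrm{Aut}\,G|}\prod_{v\in V(G)}u_{B(v)},$$
summed over the finite simple $(a,b)$-graphs up to isomorphism. This is the exponential generating series of such graphs with points and lines labelled separately.

## 2. The Classification

Call $(a,b,c)$ *spherical* if
$$\kappa:=\frac1a+\frac1b+\frac1c-1>0 .$$

**Theorem 2.** *The series $Z_{a,b,c}$ is D-finite if and only if $(a,b,c)$ is spherical. For every other triple, there is a local class whose labelled counting series is not D-finite.*

**Theorem 3.** *Let $(a,b,c)$ be spherical, with $a,b\le3$. For each local class, the number of isomorphism classes of its members with $n$ vertices can be computed in time polynomial in $n$.*

Up to order, the spherical triples are those containing a 1, the triples $(2,2,k)$, and
$$(2,3,3),\qquad(2,3,4),\qquad(2,3,5).$$
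The two infinite families contain the classical applications of Theorem 1. The triple $(a,b,1)$ gives 0–1 matrices with bounded line sums, and $(k,2,2)$ gives simple graphs with bounded degrees. The new applications come from the three exceptional triples.

## 3. Examples: Girth, Neighbourhoods and Configurations

Take a local class for a spherical triple, with isolated lines excluded. Put $u_B=t$ for the allowed balls centred at points, $u_B=1$ for those centred at lines, and $u_B=0$ otherwise. By Section 1.1, the resulting series in $t$ is D-finite.

Subdividing every edge turns a simple graph of maximum degree at most $k$ into a $(k,2)$-graph. The balls of radius $c$ then detect the cycles of length at most $c$ in the original graph. For $c=3$ they determine the subgraphs induced on its neighbourhoods. The triples $(3,2,5)$ and $(5,2,3)$ therefore give the following.

**Corollary 4.** *The numbers of labelled graphs on $n$ vertices in each of these classes form a P-recursive sequence:*

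1. *cubic graphs of girth at least 5, and cubic graphs of girth at least 6;*
2. *triangle-free $k$-regular graphs, and claw-free $k$-regular graphs, for $k=4,5$;*
3. *graphs in which every neighbourhood induces a member of a given list of graphs with at most five vertices.*

*The graphs in (1) can also be counted up to isomorphism in polynomial time.*

A partial Steiner triple system corresponds to an incidence graph without 4-cycles whose lines have degree 3. The relevant triples are now $(r,3,2)$.

**Corollary 5.** *For $r\le5$, the partial Steiner triple systems on $n$ labelled points with every point in $r$ triples are counted by a P-recursive sequence. For $r=3$ these are the configurations $n_3$, and their number up to isomorphism can be computed in time polynomial in $n$.*

## 4. Tree Structure in the Spherical Case

In Sections 4 and 5 the triple is spherical. *Bounded* means bounded in terms of $(a,b,c)$ only.

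### 4.1 Sketch of the proof

Inclusion–exclusion replaces graphs by graphs with marked short closed walks. We unroll each of these into a cover in which the marked walks span the cycle space modulo 2.

Positive curvature is used twice. An Euler characteristic count (Lemma 6) shows that this cover is determined locally. A Bonnet–Myers argument (Lemma 7) shows that it is close to a tree. A local rule then selects a tree canonically (Proposition 9). In Section 5 we fold this tree back onto the original graph and count the possible results.

### 4.2 Filled complexes

A *complex* is a connected $(a,b)$-graph with a family of closed walks of length at most $2c$, called *cells*. It may be infinite and may have multiple edges. A morphism of complexes is a graph morphism taking cells to cells.

Sums of edge sets and of walks are taken modulo 2. A complex is *filled* if its cells span its cycle space.

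**Lemma 6.** *In a filled complex, every finite connected subgraph $K_0$ with $e$ edges lies in a filled subcomplex with at most $(1+e/c)/\kappa$ edges.*

*Proof.* Choose a basis of the cycle space among the cells. Obtain $K_{i+1}$ from $K_i$ by adding, together with their edges, all basis cells that occur in the expansion of a cycle of $K_i$. The union of a cycle with the cells in its expansion is connected, since the cells in another component would sum to zero. So each $K_i$ is finite and connected.

Suppose $K_i$ has $V$ vertices, $E$ edges and $F$ cells. An edge outside $K_0$ first appears in the expansion of a cycle that does not contain it. It is therefore traversed at least twice in total by the cells, which gives $2cF\ge2(E-e)$. Independence gives $F\le E-V+1$, and the degree bounds give $V\ge E/a+E/b$.

Together these yield $\kappa E\le1+e/c$. Hence the sequence $(K_i)$ stabilizes, and its last term is filled. ∎

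### 4.3 Filling a cycle near itself

**Lemma 7.** *There is a constant $\rho$ such that, in a filled complex $Y$, every cycle $C$ is a sum of cycles of length at most $2c$ whose vertices are all within distance $\rho$ of $C$.*

*Proof.* By symmetry, assume $a\ge b$. Retract each family of parallel edges onto one of them. If $b=2$ and $c\ge2$, also retract lines with the same two points onto one line. This changes a cycle only by adjacent cycles of length at most $2c$, and cycles of length at most $2c$ still span. If $b=2$, now delete the lines of degree 1 and replace the others by edges.

Call the resulting simple graph $J$. A cycle of $J$ is *short* if it has length at most $2c$ in $Y$. If $b=1$, or $c=1$, or $b=c=2$, there are no cycles left. If $a=b=2$, there is at most one, and it is short. Three cases remain:

- **(I)** the degrees in $J$ are at most 5, and the short cycles are the triangles;
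- **(II)** the degrees are at most 3, and the short cycles are those of length at most 5;
- **(III)** $J$ is a $(5,3)$-graph, and the short cycles are the 4-cycles.

Write a cycle $C$ of $J$ as a sum of as few short cycles as possible, and call these *faces*. By minimality, no two or more faces have a sum that is zero or a short cycle. An edge outside $C$ lies in an even number of faces.

We first realize the faces as spherical polygons, so that the angles at any vertex at distance at least 3 from $C$ add up to at most $2\pi$.

*Case (I).* The faces through a vertex $v\notin C$ form a graph on the neighbours of $v$, with all degrees even. It has no triangle, because three faces $vxy,vyz,vzx$ would sum to $xyz$. The only triangle-free graph on at most five vertices with more than five edges is $K_{2,3}$, which has odd degrees. So $v$ lies in at most five faces. We use equilateral triangles with angles $2\pi/5$.

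*Case (III).* Two faces with two common edges would sum to a 4-cycle. So each pair of edges at a line lies in at most one face. Hence a line lies in at most three faces, an edge in at most two, and a point in at most five. We use spherical rhombi with angles $2\pi/3$ at lines and $2\pi/5$ at points, which are the faces of the spherical rhombic triacontahedron.

*Case (II).* A non-empty even subgraph with at most five edges is a short cycle. So two faces share at most two edges, and if they share two, both are pentagons.

Let $uv$ be an edge whose ends are at distance at least 2 from $C$. Suppose it lies in more than two faces, hence in at least four. A face through $uv$ is determined by the edges by which it continues at $u$ and at $v$. Thus $u$ has two further neighbours $u_1,u_2$, and $v$ has two further neighbours $v_1,v_2$. The faces through $uv$ are four pentagons $u_i\,u\,v\,v_j\,x_{ij}$.

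Since no two faces share three edges, $x_{i1}\ne x_{i2}$ and $x_{1j}\ne x_{2j}$. This accounts for all neighbours of the set $I=\{u,v,u_1,u_2,v_1,v_2\}$. Each $x_{ij}$ has at most one edge that does not meet $I$, so at most four vertices are at distance 2 from $I$.

Let $S$ be the sum of all faces meeting $I$. It lies within distance 2 of $I$. It contains no edge meeting $I$, because $C$ contains none. Being even, it then avoids the $x_{ij}$ too. So $S$ has at most four vertices, and is zero or a short cycle. This contradicts minimality.

Consequently, a vertex at distance at least 3 from $C$ lies in at most three faces. We use regular spherical polygons with the side length of the spherical dodecahedron. Their angles are at most $2\pi/3$.

*Conclusion.* Over each edge of $J$, glue the sides of the polygons in pairs, leaving one side free if the edge is in $C$. This gives a compact surface $\Sigma$. Each component has a boundary, since otherwise its faces would sum to zero. Let $\Sigma_0$ be the union of the faces having a vertex within distance 2 of $C$. It contains the boundary.

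Outside $\Sigma_0$ the surface has curvature 1, apart from cone points of angle less than $2\pi$. A shortest path from a point to $\Sigma_0$ cannot pass through such a cone point. By Bonnet's theorem its length is at most $\pi$. (For a similar use of spherical polygons, see [10].)

Finally, assign to each vertex of $\Sigma$ the distance from its image to $C$ in $J$. Extend this function linearly along sides, and then over each face by coning to its average at the centre. There are finitely many shapes, and the values on one face differ by at most 2. So the function has a bounded Lipschitz constant. It is at most 4 on $\Sigma_0$, and is therefore bounded on $\Sigma$. ∎

For a vertex set $A$, let $A^*$ be its complement and $\delta A$ the *cut* formed by the edges between them.

**Lemma 8.** *There is a constant $w\ge\max(a,b)$ with the following property. For any $d\ge2$ vertices of a filled complex, some cut with at most $w$ edges has at least $d/3$ of them on each side.*

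*Proof.* We use the layering partition, as in [4]. Fix a root, and call distance from the root the *level*. Put two vertices of level $r$ in the same class if some path within the levels $\ge r$ joins them. All neighbours of a class on the preceding level lie in one class. So the classes form a tree.

We claim that the classes have bounded diameter. Let $x,y$ be in one class, of level $r>\rho$. Let $W$ be the closed walk formed by geodesics $P_x,P_y$ from the root and a path from $x$ to $y$ in the levels $\ge r$. Let $x',y'$ be the vertices of $P_x,P_y$ of level $j=r-\rho-1$, and suppose that $d(x',y')>4\rho+c$.

Let $E$ be the cut between the levels $j$ and $j+1$. Let $E'\subseteq E$ consist of the edges whose lower end is within $2\rho$ of $x'$. Then $W$ crosses $E'$ exactly once. By Lemma 7, some cycle of length at most $2c$ within distance $\rho$ of $W$ crosses $E'$ an odd number of times.

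This cycle must also meet $E\setminus E'$. So it has a vertex $s$ of level $j$ with $2\rho<d(x',s)\le2\rho+c$. A vertex of $W$ within $\rho$ of $s$ has level less than $r$. It therefore lies on $P_x$ or $P_y$, within $\rho$ of $x'$ or $y'$ respectively. The first possibility contradicts $d(x',s)>2\rho$, and the second gives $d(x',y')\le4\rho+c$. This proves that $d(x,y)\le6\rho+c+2$.

The classes thus have bounded size. Choose a class $K$ such that each branch of the tree at $K$ contains at most $d/2$ of the given vertices. The branches and the single vertices of $K$ partition the vertex set into parts containing at most $d/2$ given vertices each. Some union of parts contains between $d/3$ and $2d/3$ of them, and every edge of its cut meets $K$. ∎

### 4.4 A canonical tree

A *bond* is a minimal non-empty finite cut. Both its sides are connected, and every finite cut is a disjoint union of bonds.

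**Proposition 9.** *To each filled complex $Y$ one can associate, compatibly with isomorphisms, a tree $T$ and an injection $V(Y)\to V(T)$ such that:*

1. *the edges of $T$ split $V(Y)$ along distinct bonds, each with at most $w$ edges;*
2. *$T$ has bounded degree;*
3. *for an edge $xy$ of $Y$, the list of bonds along the path from $x$ to $y$ in $T$ has bounded length, and is determined by a ball of bounded radius about $x$ in $Y$.*

*Proof.* Call a cut *small* if it has at most $w$ edges. As $Y$ is filled, a finite edge set is a cut exactly when each cell traverses it an even number of times. A bond therefore cannot be split into two non-empty parts with no cell meeting both. So the ends of the edges of a small bond are within distance $D=cw$ of one another.

Define the *order* of a finite cut by
$$o(A)=\lambda\,|\delta A|+\#\{(x,y)\in A\times A^*: d(x,y)\le D\},$$
where the constant $\lambda$ exceeds the second term for all small cuts. A cut is small if and only if its order is less than $\lambda(w+1)$. A bond contained in a small cut has at most the order of that cut.

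Call a small bond *prime* if it is not a sum of at most $2w$ bonds of smaller order, all lying within distance $D$ of it. By induction on the order, every small cut is a sum of at most $P=w(2w)^{\lambda(w+1)}$ prime bonds.

*Prime bonds are nested.* Suppose that $\delta A$ and $\delta B$ are prime, that $o(A)\le o(B)$, and that the four corners $A\cap B$, $A\cap B^*$, $A^*\cap B$, $A^*\cap B^*$ are non-empty. Since $A$ and $A^*$ are connected, each corner contains an end of an edge of $\delta B$. Likewise, each contains an end of an edge of $\delta A$. Hence each of the two bonds lies within distance $D$ of the other, and opposite corners contain vertices at distance at most $D$.

The order is a sum of non-negative weights over separated pairs. The difference $o(A)+o(B)-o(A\cap B)-o(A^*\cap B^*)$ is twice the weight between the other two corners, which is positive. The same applies to the other diagonal. So
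$$o(U)+o(U')<o(A)+o(B)\quad\text{for opposite corners }U,U'.\tag{2}$$

The cut of a corner is contained in $\delta A\cup\delta B$. By primality, the two corners in $B$ cannot both have order less than $o(B)$, and neither can the two in $B^*$. Choose a corner of order at least $o(B)$ in each. By (2) they are not opposite, so they make up one side of $\delta A$. By (2) again, the two corners on the other side both have order less than $o(A)$. This contradicts the primality of $\delta A$.

*The tree.* Each edge lies in boundedly many small bonds, so finitely many prime bonds separate any two vertices. Any nested family of bipartitions with this finiteness property is the edge set of a canonical tree $T$, with a map $V(Y)\to V(T)$ that induces the bipartitions [7, II.1]. This gives (1). The map is injective, because the cut around a single vertex is small and hence a sum of prime bonds.

For (2), take a node of $T$ and $d\ge2$ of its branches, and choose a vertex of $Y$ in each. Every prime bond has a side containing at most one chosen vertex. So a sum of at most $P$ prime bonds has a side containing at most $P$ of them. Lemma 8 gives $d\le3P$.

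For (3), the bonds on the path are the prime bonds containing $xy$. The parity criterion decides within a bounded ball whether a set of nearby edges is a bond, and on which side a nearby vertex lies. Orders and primality are therefore determined locally. So is the sequence in which the bonds occur. Indeed, for two sides $A,B$ containing $x$, the set $A\setminus B$ is non-empty exactly when it contains an end of an edge of $\delta A\cup\delta B$. ∎

### 4.5 The filled cover

Let $X$ be any complex. Consider its cells, and the images of closed walks under morphisms from finite filled complexes to $X$. Let $N$ be the normal subgroup they generate in the fundamental group of the underlying graph. Let $\widehat X\to X$ be the corresponding regular cover, with all lifts of cells as its cells.

**Lemma 10.**

1. *The complex $\widehat X$ is filled.*
2. *For each $r$ there is an $r'$, independent of $X$, such that the $r$-ball about a vertex of $\widehat X$, with its cells and its projection, is determined by the $r'$-ball about its image in $X$.*
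3. *Let $X_1\to X$ be a connected regular cover whose deck group is free and in which the cells lift to closed walks. Then $\widehat{X_1}=\widehat X$.*

*Proof.* Every morphism from a finite filled complex to $X$ lifts to $\widehat X$. So each generator of $N$ lifts to a sum of cells, which proves (1).

Two walks of length at most $r$ from a vertex have lifts with the same end exactly when they form a closed walk with a closed lift. By the definition of $N$, and by Lemma 6 applied to $\widehat X$, this happens exactly when that walk is the image of a closed walk in a filled complex with at most $(1+2r/c)/\kappa$ edges. The image of such a complex lies in a ball of radius depending only on $r$ and the triple. This proves (2).

For (3), let $K\to X$ be a morphism with $K$ finite and filled. The closed walks of $K$ at a base vertex map onto a subgroup of the deck group, and the cells map trivially. As $K$ is filled, this subgroup has no quotient of order 2. Being free, it is trivial. So $K$ lifts to $X_1$ at every base point, and the subgroups defining $\widehat X$ and $\widehat{X_1}$ coincide. ∎

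## 5. Counting by a Scalar Product

### 5.1 Marked graphs

Let $G$ be an $(a,b)$-graph, with multiple edges allowed. Its automorphisms act on edges as well as on vertices. Let $T_v$ be the rooted tree of non-backtracking walks of length at most $c$ from $v$. Let $C_v$ be the set of ordered pairs of distinct walks in $T_v$ with the same end.

The pairs $(T_v,C_v)$ detect multiple edges. If there are none, $(T_v,C_v)$ determines $B(v)$. Define $\omega(T,C)=u_B$ if $(T,C)$ arises in this way from a ball $B$ in a simple graph, and $\omega(T,C)=0$ otherwise. Möbius inversion gives linear forms $\mu(T,S)$ in the $u_B$ such that
$$\omega(T,C)=\sum_{S\subseteq C}\mu(T,S).$$

A *marked graph* $X$ is a graph $G$ together with a subset $S_v\subseteq C_v$ for each $v$. Expanding the product over $v$ gives
$$Z_{a,b,c}=\sum_X\frac1{|\mathrm{Aut}\,X|}\prod_v\mu(T_v,S_v),\tag{3}$$
summed over the finite marked graphs up to isomorphism. Each component of $X$ is a complex, with one cell $\alpha^{-1}\beta$ for each *mark* $(\alpha,\beta)\in S_v$.

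### 5.2 Networks

A *network* is a diagram $M\to H\to Q$ of morphisms of multigraphs. The graph $Q$ is bipartite, with white and black *nodes*, and the vertices of $H$ and $M$ carry labels from a fixed finite set. The edges of $Q$ are *cables* and those of $H$ are *wires*.

The *universal cover* of a network is its pullback to the universal covers of the components of $Q$. The *$R$-view* of a node is the part of the universal cover lying over the $R$-ball about a lift of that node (compare [1]).

We associate a network with each marked graph $X$, one component at a time. Let $Y=\widehat X$, with deck group $\Gamma$, and let $T$ be the tree of Proposition 9. Colour the nodes of $T$ white, and insert a black node in each edge to obtain $T'$. Subdivide each edge of $Y$ to match the corresponding path in $T'$. This gives a surjective $\Gamma$-equivariant morphism $Y'\to T'$. Put
$$H=Y'/\Gamma,\qquad Q=T'/\Gamma .$$
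Thus $H$ is a subdivision of $X$, and we label its original points and lines. Let $M$ have one path for each mark $(\alpha,\beta)\in S_v$, running along $\alpha^{-1}\beta$. We label its first vertex, its last vertex, and the vertex where $\beta$ starts.

Call the networks obtained in this way *canonical*. A marked graph and its network determine each other and have the same isomorphisms. In a canonical network all degrees and fibres are bounded, and each node holds at most one vertex of $X$.

Moreover, $Q$ is recovered from $H$ by gluing together the wires in each cable, white end to white end. To see this, join two vertices of $Y'$ over the same node of $T'$ by a path. Each time the path leaves that node, it returns through the same edge of $T'$.

**Proposition 11.** *For a sufficiently large constant $R$, a finite network is canonical if and only if each of its $R$-views occurs in some finite canonical network.*

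*Proof.* We may assume that $Q$ is connected.

*Step 1: a finite network is canonical if and only if its universal cover is.*

Suppose the network comes from $X$. Let $\Gamma_0\le\Gamma$ be generated by the stabilizers of the nodes of $T'$. Then $T'/\Gamma_0$ is a tree on which $\Gamma/\Gamma_0$ acts freely, and $\Gamma/\Gamma_0$ is a free group [19, I.5.4]. So the universal cover is $Y'/\Gamma_0\to T'/\Gamma_0$, with the lifted marks. By Lemma 10(3), this is the network of the marked graph $Y/\Gamma_0$.

Conversely, suppose the universal cover is the network of a marked graph $X_1$, necessarily connected. The free group $\pi=\pi_1(Q)$ acts freely on it. Put $X=X_1/\pi$. By Lemma 10(3), $\widehat X=\widehat{X_1}$. So the network of $X$ is the quotient of the network of $X_1$ by $\pi$, which is the given network.

*Step 2: a network over a tree is canonical if each of its $R$-views occurs in a canonical network over a tree.*

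The following conditions can all be checked on balls of bounded radius in the tree, so they hold for large $R$:

- $H$ is a subdivision of an $(a,b)$-graph, with boundedly many wires on each edge and with the original vertices over white nodes;
- $M$ consists of the paths of a marking of that graph;
- $Q$ is recovered from $H$ by gluing the wires in each cable.

The network thus describes a marked graph $X_1$. It remains to compare the network with the canonical one of $X_1$ in two respects: the number of wires on each edge, and the set of wires sharing a cable with a given wire.

For the canonical network, Proposition 9(3) and Lemma 10(2) show that both data are determined by a bounded ball of $X_1$. For the given network they can be read off directly. If $R$ is large, the ball and the data in question lie in one view. That view also occurs in a canonical network, where the two sets of data agree. They therefore agree here.

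The two steps together prove the proposition. ∎

### 5.3 Proof of Theorem 2 in the spherical case

Fix such an $R$, large enough that the view of a node holding a vertex $v$ determines $(T_v,S_v)$. From now on, a *view* is one of the finitely many $R$-views of finite canonical networks. A cable at the root of a view has a *cable view*, namely the part lying within distance $R-1$ of one of its two ends.

An *assembly* consists of:

- a finite set of white views and a finite set of black views;
- a bijection between the root cables of the two sets;
- for each matched pair, an isomorphism of the two cable views.

Every finite canonical network gives an assembly. Conversely, given an assembly, glue the roots along the root cables to obtain a network. Along a non-backtracking path $x_0,\dots,x_j$ in it, with $j\le R$, the given isomorphisms can be composed. They carry the central $(R-j)$-ball of the view assigned to $x_j$ into the view assigned to $x_0$. These maps are bijective on fibres, and on the cables at each node when $j<R$. So they identify the actual view of $x_0$ with the assigned one, compatibly with the cable views. By Proposition 11 the network is canonical.

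Hence finite marked graphs and assemblies correspond bijectively up to isomorphism, and they have the same automorphism groups.

For each isomorphism type $\varepsilon$ of cable view, take a variable $p_\varepsilon$ and put $z_\varepsilon=|\mathrm{Aut}\,\varepsilon|$. Then (1) counts the isomorphisms between two sets of cable views. For a view $\tau$, let $p^\tau$ be the product of the variables of its root cables. Let $\mu(\tau)=\mu(T_v,S_v)$ if its root holds a vertex $v$, and $\mu(\tau)=1$ otherwise. Define polynomials
$$f=\sum_{\tau\ \mathrm{white}}\frac{\mu(\tau)\,p^\tau}{|\mathrm{Aut}\,\tau|},\qquad g=\sum_{\tau\ \mathrm{black}}\frac{p^\tau}{|\mathrm{Aut}\,\tau|}.$$
The exponential formula and the orbit–stabilizer theorem give
$$\bigl\langle e^{zf},e^{g}\bigr\rangle=\sum_X\frac{z^{n(X)}}{|\mathrm{Aut}\,X|}\prod_v\mu(T_v,S_v),\tag{4}$$
where $n(X)$ is the number of white nodes.

Each coefficient of $e^{zf}$ in $z$ is a polynomial, so the left side is well defined. It is D-finite by Theorem 1. The terms of degree $n$ in $u$ come from the finitely many marked graphs with $n$ vertices, so the series lies in $\mathbb Q[z][[u]]$. Setting $z=1$ and using (3) shows that $Z_{a,b,c}$ is D-finite. ∎

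### 5.4 Proof of Theorem 3

We use the cycle-index form of (4), as in the theory of species [12]. Set $u_B=1$ for the allowed balls and $u_B=0$ for the others. Isolated vertices contribute only a factor $(1-t)^{-j}$ with $j\le2$, so we exclude them.

By Burnside's lemma, the series counting isomorphism classes by vertices is
$$U(t)=\sum_{(G,\sigma)}\frac{t^{|V(G)|}}{|\mathrm{Aut}(G,\sigma)|}.$$
Here $G$ is in the class, $\sigma\in\mathrm{Aut}\,G$, and pairs are taken up to isomorphism.

It suffices to test the ball of one vertex $v$ in each cycle of $\sigma$. If that cycle has length $\ell$, then $h=\sigma^\ell$ acts on $T_v$ and preserves $C_v$. Möbius inversion over the $h$-invariant subsets gives integers $\mu_h(T,S)$ with $\omega(T,C)=\sum_{S\subseteq C,\ hS=S}\mu_h(T,S)$. Therefore
$$U(t)=\sum_{(X,\sigma)}\frac1{|\mathrm{Aut}(X,\sigma)|}\prod_{\text{vertex cycles}}t^\ell\mu_h(T_v,S_v),$$
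summed over marked graphs without isolated vertices, equipped with an automorphism.

Pass to assemblies. A set of views with an automorphism splits into cycles. The *type* of a cycle consists of its length $\ell$, its view $\tau$, and the conjugacy class of the return map $h\in\mathrm{Aut}\,\tau$. Such a cycle has $\ell\,|C(h)|$ automorphisms, where $C(h)$ is the centralizer. Each $j$-cycle of $h$ on the root cables gives one cycle of cable views, of length $\ell j$.

The derivation of (4) now applies with cycle types in place of views and cable views. A type whose root holds a vertex has weight $t^\ell\mu_h(T_v,S_v)$, and the other types have weight 1.

We next separate the variables, using an observation on cubic graphs that goes back to Tutte [21]. At a vertex of degree at most 3, the return map permutes at most three edges. So the $\sigma$-cycles of two adjacent edges have lengths in ratio $1/2$, $1$ or $2$. The odd part of this length is thus constant on each component. Hence
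$$U=\prod_{q\ \mathrm{odd}}U_q,$$
where $U_q$ counts the pairs whose edge cycles all have lengths of the form $q2^i$. For the coefficient of $t^n$, only $q2^i\le3n$ matters.

A wire has the same cycle length as its edge. So $U_q$ is the scalar product restricted to the types whose root wires all have cycle lengths of the form $q2^i$. Call the least such $i$ the *level* of the type.

In a type of length $\ell$, the wire cycles have lengths $\ell j$ with $j$ bounded. Consequently there are boundedly many types on each level, and the monomial of a type involves only variables whose levels are within a bounded distance of its own. Grouping terms by level, we have
$$U_q=\Bigl\langle\prod_i e^{f_i},\ \prod_i e^{g_i}\Bigr\rangle ,$$
with $O(\log n)$ relevant levels.

Write the second argument in a second set of variables $\bar p_\varepsilon$, and multiply the factors $e^{f_i}e^{g_i}$ in order of level. As soon as no later factor involves $\varepsilon$, replace $p_\varepsilon^\alpha\bar p_\varepsilon^\beta$ by $\delta_{\alpha,\beta}\,\alpha!\,z_\varepsilon^\alpha$.

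A marked graph with at most $n$ vertices has $O(n)$ nodes and cables. So the exponentials and all degrees may be truncated at $O(n)$. At each stage we then hold a polynomial of degree $O(n)$ in boundedly many variables. Its coefficients have polynomial bit length, because they come from $O(\log n)$ truncated exponentials and $O(\log n)$ replacements. Computing each $U_q$ in this way and multiplying the results takes polynomial time. ∎

## 6. The Non-spherical Case

Every non-spherical triple is at least as large, entry by entry, as a permutation of $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. A local class for one triple is also a local class for any larger triple. We may thus assume that $\kappa=0$.

Let $W$ be the reflection group of the Euclidean triangle with angles $\pi/a,\pi/b,\pi/c$. Let $L$ be its lattice of translations, of index $h$. The images of the side joining the first two corners form an $(a,b)$-graph $Y$. It is the hexagonal, square or rhombille lattice, or the subdivision of a regular lattice. Its faces are $2c$-gons, and they are its only cycles of length at most $2c$.

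Consider the local class that allows just the two balls of $Y$. In a connected member $G$, the $2c$-cycles are arranged around each vertex as in $Y$. Filling them gives a closed flat surface. So $G=Y/\Lambda$ for a subgroup $\Lambda\le W$ acting freely on the plane.

A *flag* is an edge with an incident face. The group $W$ is simply transitive on the flags of $Y$. Hence $\Lambda$ has index $2|E(G)|$, and these subgroups correspond to the graphs $G$ rooted at a flag. Let $s_j$ be the number of such subgroups of index $j$. Then
$$y(z):=\sum_G\frac{z^{2|E(G)|}}{|\mathrm{Aut}\,G|}=\exp\sum_j\frac{s_j}{j}z^j,$$
where the first sum runs over the whole class. This series is a monomial specialization of $Z_{a,b,c}$.

We need three estimates. Recall that $L$ has $\sigma(n)$ sublattices of index $n$, where $\sigma$ now denotes the sum of divisors.

1. *We have $s_j=O(j^3)$.* The surface is a torus or a Klein bottle, so $\Lambda\cap L$ has index at most 2 in $\Lambda$. Thus $\Lambda$ is determined by this lattice and at most one further coset.

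2. *We have $s_{hp}=O(p)$ for odd primes $p$.* There are at most $p+1$ tori. For a Klein bottle, $\Lambda\cap L$ has index $2p$ in $L$ and is invariant under one of finitely many linear reflections. A reflection preserves only two sublattices of index $p$. So there are boundedly many choices of lattice, and $O(p)$ choices of coset.

3. *We have $s_{hn}\ge\sigma(n)-O(1)$.* Every sublattice that avoids a certain finite set of non-zero vectors gives a member of the class. By the Hermite normal form, $d$ times a primitive vector lies in at most $\sigma(d)$ sublattices of any given index.

By (1) and (3), the series $zy'/y=\sum s_jz^j$ has radius of convergence 1. Suppose that $y$ is D-finite. Then it continues analytically across all but finitely many points of the unit circle, so that circle is not a natural boundary of $zy'/y$.

The Pólya–Carlson theorem [3] states that an integer series of radius 1 either has the unit circle as a natural boundary or is a polynomial divided by $(1-z^m)^k$ for some $m,k$. Hence $s_{hn}$ agrees with a polynomial in $n$ for large $n\equiv1\pmod m$.

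By (2) and Dirichlet's theorem, this polynomial has degree at most 1. However, $\sigma(n)/n$ is unbounded on products of distinct primes congruent to 1 modulo $m$, because the reciprocals of those primes have a divergent sum. This contradicts (3) and completes the proof of Theorem 2. ∎

For $(6,2,3)$, this class consists of the graphs in which every neighbourhood induces a hexagon. So "five" cannot be replaced by "six" in Corollary 4(3).

## 7. Conclusions and Open Questions

### 7.1 Computing the recurrences

All constants above are computable, and the tests in Step 2 of Proposition 11 are finite. We may therefore form $f$ and $g$ from all views that pass those tests. The algorithms of [6] then compute differential equations for the scalar product (4).

We have not carried this out. The number of views supplied by the proof is far too large, and so is the exponent in Theorem 3. A practical recurrence for labelled configurations $n_3$ would need a much more economical set of pieces.

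### 7.2 Individual classes beyond the dividing line

Theorem 2 determines the triples for which *every* local class has a D-finite series. It does not decide each single class for the other triples. In particular, it leaves open the cubic graphs of girth at least 7, the 4-regular graphs of girth at least 5, the triangle-free 6-regular graphs, and the configurations $n_4$.

Theorem 3 uses the bound $a,b\le3$ only to arrange cycle lengths along powers of 2. We do not know whether it holds for all spherical triples.

### 7.3 A remark on cuts

The observation at the start of the proof of Proposition 9, that short generating cycles keep the edges of a bond close together, is taken from Timár [20]. It needs no assumption on the triple. The spherical condition enters only through Lemmas 6 and 7, so other families of marked subgraphs satisfying these two lemmas are natural candidates for the same treatment. For background on short cycles in regular graphs, see [22].
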